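\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\n{\mathfrak n}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\Orb{\mathcal O}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\bt{\mathbf t}
\newcommand\bw{\mathbf w}
\newcommand\bb{\mathbf b}
\newcommand\bc{\mathbf c}
\newcommand\bu{\mathbf u}
\newcommand\bv{\mathbf v}
\newcommand\eps{\varepsilon}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\GL{\operatorname{GL}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ad{\operatorname{ad}}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Prop]{Definition}
\numberwithin{equation}{section}
\title{Nash blow-ups do not resolve most nilpotent orbit closures}
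\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that the closure of almost every nilpotent conjugacy class of
matrices remains singular after any number of Nash blow-ups,
normalized or not. A single Nash blow-up suffices exactly for the
spherical classes.
\end{abstract}
\maketitle

\section{Introduction}
All varieties and Lie algebras in this paper are complex.

The {\it Nash blow-up} of an irreducible variety $X\subset\C^m$ is the
closure of the graph of the map that sends a smooth point to its
tangent space. It does not depend on the embedding, so it is defined
for every irreducible variety. Its normalization is the {\it
normalized Nash blow-up}. Semple \cite{Se} and Nash asked whether
repeated Nash blow-ups resolve singularities, and Gonzalez-Sprinberg
\cite{GS} introduced the normalized version of this question. The
answer is positive for curves \cite{No} and, in the normalized
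version, for surfaces \cite{Sp}. Castillo, Duarte, Leyton-\'Alvarez
and Liendo \cite{CDLL1} showed that both versions fail in dimension
four. They gave more counterexamples in \cite{CDLL2},\cite{CDLL3}.

These counterexamples are special toric varieties found by computer.
They leave open whether the procedure works for the singularities of
Lie theory, where the Nash blow-up often has a good description. For
instance, it resolves generic determinantal varieties \cite{EG}.
Richmond, Slofstra and Woo \cite{RSW} computed it for cominuscule
Schubert varieties and determined when it is smooth in the case of
Grassmannians. We consider closures of nilpotent orbits. The tangent
space to an adjoint orbit is the orthogonal complement of a
centralizer, so here the Nash blow-up records the limits of
centralizers.

By a {\it Nash tower} of $X$ we mean a sequence
$X=X_0\leftarrow X_1\leftarrow X_2\leftarrow\ldots$ in which each
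$X_{i+1}$ is either the Nash blow-up or the normalized Nash blow-up of
$X_i$. The choice may depend on $i$. We call $X$ {\it Nash
unresolvable} if all members of all its Nash towers are singular. For
a partition $\lambda$ of $N$ let $\Orb_\lambda\subset\mathfrak{sl}_N$
be the class of nilpotent matrices of Jordan type $\lambda$. Our main
result says that failure is the typical case.

\begin{Thm}\label{Thm_main}
There is $\gamma>0$ such that, for all sufficiently large $N$, the
proportion of partitions $\lambda$ of $N$ for which
$\overline{\Orb}_\lambda$ is Nash unresolvable is at least
$1-e^{-\gamma\sqrt N}$.
\end{Thm}

For example, for all sufficiently large $K$ one can take the partition
in which the parts $1,6K+7,6K+8$ occur once and the parts
$$K+1,\ 2K+1,\ 3K+1,\ 3K+4,\ 3K+7,\ 4K+7,\ 5K+7$$
occur twice. Thus both versions of the question have a negative answer
for symplectic singularities. The same holds for Schubert varieties in
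affine Grassmannians, since every $\overline{\Orb}_\lambda$ is open in
such a variety \cite{Lus}. We do not decide the question for each
individual orbit; in particular, our argument does not cover the full
nilpotent cone.

The second theorem treats the opposite extreme. An orbit is called
{\it spherical} if a Borel subgroup has a dense orbit in it. The class
of a nilpotent matrix $x$ is spherical if and only if $x^2=0$, see
\cite{Pa}.

\begin{Thm}\label{Thm_one}
\begin{enumerate}
\item Let $\Orb$ be a nonzero spherical nilpotent orbit in a simple
Lie algebra. Then the Nash blow-up of $\overline{\Orb}$ is the total
space of a line bundle over a wonderful variety. In particular, it is
smooth.
\item If $\Orb_\lambda\subset\mathfrak{sl}_N$ is not spherical, then
the Nash blow-up and the normalized Nash blow-up of
$\overline{\Orb}_\lambda$ are singular.
\end{enumerate}
\end{Thm}

Section \ref{SECTION_prelim} contains the known results that we need
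and a computation of the Nash blow-up for certain transversal slices.
In Section \ref{SECTION_main} we prove Theorem \ref{Thm_main} by
finding the toric singularity of \cite{CDLL1} in the third member of
every Nash tower of one such slice. Section \ref{SECTION_one} is
devoted to Theorem \ref{Thm_one}, whose first part relies on Losev's
theorem on Demazure embeddings \cite{Lo}.

\section{Preliminaries}\label{SECTION_prelim}
We begin with affine charts of Nash blow-ups.

\begin{defi}
Let $z=(z_1,\ldots,z_d)$ be independent variables and $R$ a subalgebra
of $\C(z)$. We write $R^z$ for the algebra generated by $R$ and all
derivatives $\partial f/\partial z_i$, $f\in R$.
\end{defi}

It is enough to let $f$ run over generators of $R$. The operation
$R\mapsto R^z$ preserves inclusions, and $R[1/f]^z=R^z[1/f]$. Suppose
that $R$ is finitely generated and contains $z_1,\ldots,z_d$. Then
$\Spec R^z$ is an open subset of the Nash blow-up of $\Spec R$, namely
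the set where $dz_1,\ldots,dz_d$ are independent on the limit tangent
space. In this situation we call $R^z$ a {\it Nash chart} of $R$.
Recall also that Nash blow-ups and normalizations commute with smooth
base change.

Let $M$ be a lattice with a basis $\cA$ and $S\subset M$ a submonoid.
Denote by $S^{\cA}$ the monoid generated by $S$ and all differences
$m-x$, where $m\in S$ and $x\in\cA$ occurs in $m$ with a nonzero
coefficient. Again it suffices to let $m$ run over generators. If $z$
consists of the monomials with exponents in $\cA$, then
$\C[S]^z=\C[S^{\cA}]$. This is the usual description of toric Nash
blow-ups, see \cite{GS},\cite{GT}. The monoid $S$ is {\it saturated}
if it contains all lattice points of the cone that it spans.

The next result is proved in \cite{CDLL1}, Section 2.

\begin{Prop}\label{Prop:loop}
Let $L$ be a lattice with a basis $h_1,\ldots,h_4$. Put
\begin{gather*}
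h_5=2h_1+3h_2-2h_3-h_4,\qquad h_6=h_1+3h_2-h_3-h_4,\\
h_7=h_1+2h_2-h_3.
\end{gather*}
The monoid $S$ generated by $h_1,\ldots,h_7$ is saturated, has no
nonzero invertible elements, and needs all seven generators. For the
basis $\cA=\{h_1,h_2,h_3,h_5\}$ there is an automorphism $\varphi$ of
$L$ with $\varphi(S)=S^{\cA}$, $\varphi(h_1)=h_6-h_5$ and
$\varphi(h_7)=h_7-h_2$.
\end{Prop}

From now on $S,\cA,h_i$ have this meaning. The variety $Z=\Spec\C[S]$
is normal and is singular at its torus fixed point $o$. Its Nash
blow-up contains an open copy of $Z$ whose fixed point lies over $o$.
By induction we obtain the following statement.

\begin{Lem}\label{Lem:loop}
Let $V$ be a smooth irreducible variety. Then every open neighborhood
of $V\times\{o\}$ in $V\times Z$ is Nash unresolvable.
\end{Lem}

We turn to slices. Fix positive integers $n$, $d_0,\ldots,d_n$ and
$k_1,\ldots,k_n$. Consider the irreducible variety of all collections
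of vectors $x_i,y_i\in\C^{d_i}$, $0\leqslant i\leqslant n$, and
scalars $t_j,P_j,Q_j$, $1\leqslant j\leqslant n$, such that
$$x_i\neq0,\qquad P_j\neq0,\qquad P_jQ_j=t_j^{k_j},\qquad
\langle x_i,y_i\rangle=t_{i+1}-t_i.$$
Here $t_0=t_{n+1}=0$ and $\langle\cdot,\cdot\rangle$ is the standard
bilinear form. Set $\Pi_{ii}=1$ and, for $i<j$,
$\Pi_{ij}=P_{i+1}\cdots P_j$, $\Pi_{ji}=Q_{i+1}\cdots Q_j$. Let
$R(d,k)$ be the algebra of functions generated by all $t_j$ and the
entries of all matrices $\Pi_{ij}\,x_i\otimes y_j$. Put
$Y(d,k)=\Spec R(d,k)$.

Let $m_l$ be the multiplicity of the part $l$ in $\lambda$, with the
convention $m_0=1$. Choose $1\leqslant r<s$ with $m_{r-1},m_{s+1}>0$.
Let $r=l_0<l_1<\ldots<l_n=s$ consist of $r,s$ and the distinct parts
of $\lambda$ between them. We attach to $(\lambda,r,s)$ the numbers
\begin{equation}\label{eq:dk}
\begin{gathered}
d_0=m_r+1,\qquad d_n=m_s+1,\qquad d_i=m_{l_i}\quad(0<i<n),\\
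k_j=l_j-l_{j-1}.
\end{gathered}
\end{equation}

\begin{Prop}\label{Prop:slice}
There is a smooth morphism
$\GL_N\times Y(d,k)\rightarrow\overline{\Orb}_\lambda$.
\end{Prop}
\begin{proof}
Let $\mu$ be obtained from $\lambda$ by replacing the pair of parts
$(s+1,r-1)$ with $(s,r)$. Let $Y$ be the intersection of
$\overline{\Orb}_\lambda$ with the Slodowy slice to $\Orb_\mu$. The
action map $\GL_N\times Y\rightarrow\overline{\Orb}_\lambda$ is smooth
\cite{Sl}. The variety $Y$ is connected, and it is normal by
\cite{KP}, so it is irreducible.

Consider the quiver of type $A$ whose dimension vector is $1$ at the
vertices $r,\ldots,s$ and $0$ elsewhere, framed by the multiplicities
of $\mu$. Maffei's theorem \cite{Ma} identifies $Y$ with the image of
the corresponding smooth Nakajima variety in the affine quotient, and
the Nakajima variety with a resolution of $Y$. A point of the zero
fiber of the moment map consists of scalars $a_l,b_l$,
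$r\leqslant l<s$, and vectors $x_i,y_i\in\C^{d_i}$. The equations say
that $a_lb_l-a_{l-1}b_{l-1}$ equals $\langle x_i,y_i\rangle$ for
$l=l_i$ and $0$ for the other $l$, undefined terms being zero. So
$a_lb_l$ takes a single value $t_j$ for $l_{j-1}\leqslant l<l_j$. Let
$P_j,Q_j$ be the products of the $a_l$ and of the $b_l$ over this
range. The gauge group is a torus, and its invariants are generated by
the $t_j$ and the entries of $\Pi_{ij}\,x_i\otimes y_j$. The points
with all $x_i,a_l$ nonzero form a nonempty open set of stable points,
so their image is dense in $Y$. Hence $Y\cong Y(d,k)$.
\end{proof}

Let us compute one Nash chart of $R(d,k)$. Write
$$x_i=\xi_i(\alpha_{i,1},\ldots,\alpha_{i,d_i}),\quad
y_i=\eta_i(\beta_{i,1},\ldots,\beta_{i,d_i}),\quad
\alpha_{i,1}=\beta_{i,d_i}=1,$$
and put $g_{ij}=\Pi_{ij}\xi_i\eta_j$. The algebra $R(d,k)$ is
generated by the $t_j$ and the products
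$g_{ij}\alpha_{i,a}\beta_{j,b}$. Set $p_i=g_{ii}$, $e_j=g_{j-1,j}$,
$f_j=g_{j,j-1}$, so that $e_jf_j=t_j^{k_j}p_{j-1}p_j$. Further, set
$$\eps_i=\frac{t_{i+1}-t_i}{p_i},\quad A_j=\frac{e_j}{p_{j-1}},\quad
B_j=\frac{e_j}{p_j},\quad C_j=\frac{f_j}{e_j},\quad
D_j=\frac{f_j}{t_j}.$$
These functions satisfy
\begin{equation}\label{eq:rel}
\begin{gathered}
p_{j-1}A_j=p_jB_j,\qquad A_jB_jC_j=t_j^{k_j},\\
D_j=t_j^{k_j-1}p_{j-1}/B_j=t_j^{k_j-1}p_j/A_j.
\end{gathered}
\end{equation}
Let $I=\{i\mid d_i\geqslant2\}$. Let $\Theta_i$ consist of the
$\alpha_{i,a}$ with $2\leqslant a\leqslant d_i$ and the $\beta_{i,a}$
with $2\leqslant a<d_i$, and let $\Theta$ be the union of the
$\Theta_i$.

\begin{Lem}\label{Lem:chart}
Suppose that $d_1,\ldots,d_n\geqslant2$. Let $R'$ be the algebra
generated by $\Theta$, the $p_i,\eps_i$ with $i\in I$, all
$t_j,B_j,C_j,D_j$, and the $A_j$ with $j-1\in I$. Then $R'$ is a Nash
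chart of $R(d,k)$.
\end{Lem}
\begin{proof}
Let $z$ consist of all $t_j,e_j$ and of the functions $p_i,p_i\theta$
with $i\in I$, $\theta\in\Theta_i$. They lie in $R=R(d,k)$ and take
arbitrary general values. We have
$\beta_{i,1}=\eps_i-\sum_{a\geqslant2}\alpha_{i,a}\beta_{i,a}$ for
$i\in I$, and $p_0=t_1$ if $0\notin I$. For $i<j$ we have
$$g_{ij}=\frac{e_{i+1}\cdots e_j}{p_{i+1}\cdots p_{j-1}},\qquad
g_{ji}=g_{ij}C_{i+1}\cdots C_j.$$
Thus $R\subset\C(z)$, and all $g_{ij}$ are Laurent monomials in $z$.

Let $\partial$ be any of the partial derivatives. If $\theta$ is one
of the $\alpha_{i,a},\beta_{i,a}$, then $\theta$ and
$p_i\partial\theta$ lie in $R'$, and $\theta=1$ for $i\notin I$. For
$i<j$ we have
\begin{align*}
g_{ij}/p_l&=B_{i+1}\cdots B_l\,A_{l+1}\cdots A_j&&
(i\leqslant l\leqslant j,\ l\in I),\\
g_{ij}/e_l&=B_{i+1}\cdots B_{l-1}\,A_{l+1}\cdots A_j&&
(i<l\leqslant j),\\
g_{ji}/t_l&=(g_{ij}/e_l)\,C_{i+1}\cdots C_{l-1}D_lC_{l+1}\cdots C_j&&
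(i<l\leqslant j).
\end{align*}
These quotients lie in $R'$, and so do $g_{ji}/p_l$ and $g_{ji}/e_l$.
By the Leibniz rule, $R^z\subset R'$.

Conversely, let $i\in I$ and let $\partial_i$ be the derivative with
respect to $p_i\alpha_{i,d_i}$. For $a\geqslant2$ the derivative of
$p_i\alpha_{i,a}\beta_{i,1}$ with respect to $t_i$ (or $t_1$ if $i=0$)
is $\pm\alpha_{i,a}$. Next,
$\partial_i(p_i\alpha_{i,d_i}\beta_{i,a})$ equals $\beta_{i,a}$ for
$a\geqslant2$ and $\beta_{i,1}-\alpha_{i,d_i}$ for $a=1$. So $R^z$
contains $\Theta_i$ and $\eps_i$. Finally,
$A_j=\partial_{j-1}(e_j\alpha_{j-1,d_{j-1}})$ if $j-1\in I$,
$B_j=-\partial_j(e_j\beta_{j,1})$, $C_j=-\partial f_j/\partial e_j$,
and $D_j$ is a nonzero multiple of $\partial f_j/\partial t_j$.
\end{proof}

The remaining facts are needed only for Theorem \ref{Thm_one}(1). Let
$G$ be a simple adjoint group with Lie algebra $\g$, let $B,B^-$ be
opposite Borel subgroups, and $T=B\cap B^-$. A subalgebra of $\g$ is
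{\it spherical} if its sum with some Borel subalgebra is $\g$. A
spherical subalgebra has at most a line of invariants in any simple
$G$-module.

\begin{Prop}\label{Prop:Dem}
Let $\n\subset\g$ be a spherical subalgebra equal to its normalizer,
and let $X$ be the closure of $G\n$ in the Grassmannian. Then $X$ is
the wonderful embedding of $G/N_G(\n)$. In particular, $X$ is smooth.
\end{Prop}

This is Losev's theorem \cite{Lo}, which completes results of Brion
\cite{Br} and Knop \cite{Kn}. Write $\n_y$ for the subalgebra given by
$y\in X$. We will use the following standard properties of $X$, see
\cite{Lo}, Section 2, and \cite{Ti}, Section 30.
\begin{itemize}
\item[(a)] There is exactly one $B^-$-fixed point $y_0\in X$. All
weights of $T$ in $T_{y_0}X$ are nonzero.
\item[(b)] The point $y_0$ has a $B$-stable neighborhood isomorphic to
an affine space.
\item[(c)] The subalgebra $\n_{y_0}$ is the common kernel of certain
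characters of the parabolic subalgebra $\g_{y_0}$, the spherical
roots. Every integral combination of them is the weight of a
$B$-semiinvariant rational function on $X$.
\end{itemize}

\section{Proof of Theorem \ref{Thm_main}}\label{SECTION_main}
In this section
\begin{equation}\label{eq:pattern}
n=8,\qquad d_0=\ldots=d_8=2,\qquad k=(K,K,K,3,3,K,K,K),
\end{equation}
where $K\geqslant3$, and $Y=Y(d,k)$. Counting the coordinates in the
proof of Lemma \ref{Lem:chart}, we get $\dim Y=34$. The theorem will
be deduced from the following statement.

\begin{Prop}\label{Prop:Y}
If $K$ is sufficiently large, then $Y$ is Nash unresolvable.
\end{Prop}

First we localize the chart $R'$ of Lemma \ref{Lem:chart}. Put
\begin{gather*}
E=\{p_0,B_1,B_2,B_3,A_4,C_4,B_5,C_5,A_6,A_7,A_8,p_8\},\\
\Lambda=\C[E,E^{-1},\Theta,\eps_1,\ldots,\eps_7],\\
t=t_4,\quad w=p_4,\quad b_1=A_2,\quad b_2=A_3,\quad c_1=B_7,\quad
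c_2=B_6,\\
t'=t_5=t+\eps_4w,\qquad a=\frac{wt^3}{b_1b_2},\qquad
a'=\frac{w(t')^3}{c_1c_2}.
\end{gather*}

\begin{Lem}\label{Lem:R1}
The algebra $R_1=R'[E^{-1}]$ is generated over $\Lambda$ by
$t,w,b_1,b_2,c_1,c_2,a,a'$ and
\begin{equation}\label{eq:extra}
\frac{t^K}{a},\quad\frac{t^K}{b_1},\quad\frac{t^K}{b_2},\quad
\frac{(t')^K}{a'},\quad\frac{(t')^K}{c_1},\quad\frac{(t')^K}{c_2}.
\end{equation}
The elements of $E$ and $\Theta$ together with
$\eps_1,\ldots,\eps_7,t,w,b_1,b_2,c_1,c_2$ are algebraically
independent and generate the field $\C(Y)$.
\end{Lem}
\begin{proof}
Write $\approx$ for equality up to a Laurent monomial in $E$. From
(\ref{eq:rel}) we get
\begin{gather*}
B_4\approx t^3,\qquad p_3\approx ab_1b_2,\qquad p_2\approx ab_1,\qquad
p_1\approx A_1\approx a,\\
A_5\approx(t')^3,\qquad p_5\approx a'c_1c_2,\qquad
p_6\approx a'c_1,\qquad p_7\approx B_8\approx a'.
\end{gather*}
So $R_0=\Lambda[t,w,b_1,b_2,c_1,c_2,a,a']$ lies in $R_1$ and contains
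all $p_i,A_j,B_j$. Since $t_{i+1}=t_i+\eps_ip_i$, it contains all
$t_j$ and $\eps_0,\eps_8$. It contains $D_j$ by (\ref{eq:rel}),
because one of $A_j,B_j$ belongs to $E$.

The remaining generators of $R_1$ are the $C_j$ with $j\neq4,5$. We
have $C_1\approx t_1^K/a$, $C_2\approx t_2^K/b_1$,
$C_3\approx t_3^K/b_2$. In $R_0$ the elements $t_1,t_2,t_3$ are
congruent to $t$ modulo $a,b_1,b_2$, respectively. Therefore
$C_1,C_2,C_3$ can be replaced with the first three elements of
(\ref{eq:extra}). In the same way $C_8,C_7,C_6$ can be replaced with
the last three. The $12+9+7+6=34$ functions listed in the lemma thus
generate $\C(Y)$, and so they are independent.
\end{proof}

Let $M\cong\Z^6$ be the lattice of exponents of Laurent monomials in
$t,w,b_1,b_2,c_1,c_2$, with the corresponding basis
$\cB=\{\bt,\bw,\bb_1,\bb_2,\bc_1,\bc_2\}$. A submonoid
$\Sigma\subset M$ defines a subalgebra $\Lambda[\Sigma]\subset\C(Y)$.
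If $\Sigma$ is saturated and generates $M$ as a group, then
$\Lambda[\Sigma]$ is integrally closed in $\C(Y)$.

Put $\bv_1=3\bt-\bb_1-\bb_2$, $\bv_2=3\bt-\bc_1-\bc_2$. Then
$M=L\oplus L_0$, where $L$ is spanned by $\bt,\bw,\bb_1,\bc_1$ and
$L_0$ by $\bv_1,\bv_2$. With $\bu=\bw-3\bt$, the vectors
\begin{gather*}
h_1=\bc_1+\bu,\qquad h_2=\bt,\qquad h_3=\bc_1,\qquad h_4=\bw-\bb_1,\\
h_5=\bb_1+\bu,\qquad h_6=\bb_1,\qquad h_7=\bw-\bt
\end{gather*}
are as in Proposition \ref{Prop:loop}. So
$\cB'=\cA\cup\{\bv_1,\bv_2\}$ is another basis of $M$. Define three
monoids:
\begin{itemize}
\item $\Sigma_1$ is generated by $\cB$ and the vectors
$q-\bb_1-\bb_2$, $q-\bc_1-\bc_2$, where $q$ is one of
$\bw+3\bt,\ 2\bw+2\bt,\ 3\bw+\bt,\ 4\bw$.
\item $\Sigma_2$ is generated by $L_0$ and all $x,\bw-x$ with
$x\in\cB$.
\item $\Sigma_3=S^{\cA}\oplus L_0$.
\end{itemize}
Let $\sigma_i\subset M\otimes\R$ be the cone spanned by $\Sigma_i$.

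\begin{Lem}\label{Lem:monoids}
\begin{enumerate}
\item $\Sigma_1^{\cB}\subset\Sigma_2$ and $\Sigma_2^{\cB'}=\Sigma_3$.
\item The monoids $\Sigma_1,\Sigma_2,\Sigma_3$ are saturated.
\item The vectors $\bt,\bw$ lie in the interior of $\sigma_3$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Modulo $L_0$, a generator of $\Sigma_1$ outside $\cB$ equals
$\bw+l(\bw-\bt)$ with $0\leqslant l\leqslant3$. This vector lies in
$\Sigma_2$ and stays there after subtracting any $x\in\cB$. This
proves the first claim.

We have $\Sigma_2=S'\oplus L_0$, where $S'\subset L$ is generated by
\begin{equation}\label{eq:S'}
\bt,\quad \bu+2\bt,\quad x,\quad x+\bu\qquad
(x=\bb_1,\ 3\bt-\bb_1,\ \bc_1,\ 3\bt-\bc_1).
\end{equation}
These ten vectors are $h_1,\ldots,h_7$ and $\bw-h_i$ for $i=1,3,5$. In
the basis $\cA$ we have $h_4=2h_1+3h_2-2h_3-h_5$ and
$h_6=h_3+h_5-h_1$. So $S^{\cA}$ contains $h_4-x$ for all $x\in\cA$,
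and $h_6-h_i$ for $i=1,3,5$. Since $\bw-h_i=h_4+(h_6-h_i)$, it follows
that $(S')^{\cA}=S^{\cA}$. Hence $\Sigma_2^{\cB'}=\Sigma_3$.

(2) For $\Sigma_3$ this follows from Proposition \ref{Prop:loop}.

Let $m\in\sigma_1\cap M$. Let $i,j$ be the least nonnegative integers
such that the $\bb$- and $\bc$-coordinates of
$m+i(\bb_1+\bb_2)+j(\bc_1+\bc_2)$ are nonnegative, and put $l=i+j$. In
any expression of $m$ as a nonnegative real combination of the
generators, those outside $\cB$ have total coefficient at least $l$.
So the coordinates $m_t,m_w$ of $m$ satisfy $m_t\geqslant0$,
$m_w\geqslant l$ and $m_t+m_w\geqslant4l$. Put $\nu=\min(m_w,4l)$. The
vector $\nu\bw+(4l-\nu)\bt$ is a sum of $l$ of the vectors $q$, and
its coordinates do not exceed $m_w,m_t$. Therefore $m\in\Sigma_1$.

It remains to treat $S'$. Let $\tau$ be the cone spanned by $\bt$ and
$2\bu+3\bt$. Its lattice points are generated by
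$\bt,\bu+2\bt,2\bu+3\bt$, so they lie in $S'$. The sum of two vectors
from (\ref{eq:S'}) with opposite nonzero $\bb_1$-coordinates lies in
$\tau$, and the same holds for $\bc_1$. Hence every point of the cone
spanned by $S'$ has the form
$$m=n_1x_1+n_2x_2+\nu\bu+m',$$
where $x_1\in\{\bb_1,3\bt-\bb_1\}$, $x_2\in\{\bc_1,3\bt-\bc_1\}$,
$n_1,n_2\geqslant0$, $0\leqslant\nu\leqslant n_1+n_2$ and $m'\in\tau$.
Suppose $m\in L$. Then $n_1,n_2$ are integers, and
$\nu\bu+m'=i\bu+j\bt$ for integers $i,j\geqslant0$ with
$2j\geqslant3(i-n_1-n_2)$. So we may take $\nu=\min(i,n_1+n_2)$. Now
$\nu$ is an integer and $m'\in\tau\cap L$, whence $m\in S'$.

(3) The relations
$$2h_7=h_2+h_4+h_5,\qquad h_2+h_7=h_4+h_6,\qquad h_1+h_6=h_3+h_5$$
show that a face of the cone of $S$ containing $h_1+h_7$ contains all
$h_i$. So $\bt=h_2=\varphi(h_1+h_7)$ is interior in the cone of
$S^{\cA}$. Then so is $\bw=\bt+h_7$.
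\end{proof}

To control the generators (\ref{eq:extra}) and the normalizations, we
enlarge the cones slightly. Fix a Euclidean norm on $M\otimes\R$. For
$\rho>0$ let $J_\rho$ be the closed $\rho$-neighborhood of the segment
$[\bt,\bw]$. For a convex cone $\sigma$ put
$\sigma(\rho)=\sigma+\R_{\geqslant0}J_\rho$. This is again a convex
cone.

\begin{Lem}\label{Lem:thick}
Let $\sigma\subset\sigma'$ be rational polyhedral cones and
$\mathcal C$ a basis of $M$ with
$(\sigma\cap M)^{\mathcal C}\subset\sigma'$. For every $\rho'>0$ there
is $\rho>0$ such that
$(\sigma(\rho)\cap M)^{\mathcal C}\subset\sigma'(\rho')$.
\end{Lem}
\begin{proof}
The cone $\sigma$ is defined by finitely many integral inequalities.
So there is $\kappa>0$ such that every lattice point outside $\sigma$
has distance at least $\kappa$ from $\sigma$. Choose $\rho$ with
$\rho(1+|x|/\kappa)\leqslant\rho'$ for all $x\in\mathcal C$. We only
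need to consider $m\in\sigma(\rho)\cap M$ with $m\notin\sigma$. Write
$m=m'+\nu y$, where $m'\in\sigma$, $y\in J_\rho$, and assume, as we do
in all applications of this lemma, that $\bt,\bw\in\sigma$. Then $m$
has distance at most $\nu\rho$ from $\sigma$, so
$\nu\geqslant\kappa/\rho$. For $x\in\mathcal C$ we get
$y-x/\nu\in J_{\rho'}$, and hence
$m-x=m'+\nu(y-x/\nu)\in\sigma'(\rho')$.
\end{proof}

The condition $\bt,\bw\in\sigma$ is to be read as a hypothesis of
Lemma \ref{Lem:thick}. It holds for $\sigma_1$ and $\sigma_2$, since
both contain $\cB$.

\begin{proof}[Proof of Proposition \ref{Prop:Y}]
By Lemma \ref{Lem:monoids}(3), there is $\rho_3>0$ with
$\sigma_3(\rho_3)=\sigma_3$. By Lemmas \ref{Lem:monoids} and
\ref{Lem:thick}, we can choose $\rho_2$ and then $\rho_1$ so that the
monoids $\Sigma_i^+=\sigma_i(\rho_i)\cap M$ satisfy
\begin{equation}\label{eq:plus}
(\Sigma_1^+)^{\cB}\subset\Sigma_2^+,\qquad
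(\Sigma_2^+)^{\cB'}\subset\Sigma_3.
\end{equation}
These choices do not depend on $K$. Put
$\zeta=t'/t=1+\eps_4w/t\in\Lambda[\Sigma_2]$. The algebras
$$U_1=\Lambda[\Sigma_1^+],\qquad
U_2=\Lambda[\Sigma_2^+][\zeta^{-1}],\qquad
U_3=\Lambda[\Sigma_3][\zeta^{-1}]$$
are integrally closed in $\C(Y)$.

Expanding $t'=t+\eps_4w$, we see that $a,a'\in\Lambda[\Sigma_1]$. Note
that $(t')^K/a'=(t')^{K-3}c_1c_2/w$. So each element of
(\ref{eq:extra}) is a $\Lambda$-linear combination of monomials whose
exponents lie at a distance from the segment $[K\bt,K\bw]$ that is
bounded independently of $K$. For large $K$ these exponents lie in
$KJ_{\rho_1}$. We fix such a $K$. Then $R_1\subset U_1$ by Lemma
\ref{Lem:R1}.

Consider any Nash tower $Y\leftarrow Y_1\leftarrow Y_2\leftarrow\ldots$.
The variety $Y_1$ has an open subset $\Spec F_1$, where $F_1$ is $R_1$
or its normalization. In both cases $R_1\subset F_1\subset U_1$.

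Let $z$ be the system of $34$ functions from Lemma \ref{Lem:R1}. By
(\ref{eq:plus}), the Nash chart $F_1^z$ lies in $U_2$. Differentiating
$a$ and $a'$, we find that it contains
$$a/w,\quad a/t,\quad a/b_1,\quad a/b_2,\quad a'/t',\quad a'/c_1,\quad
a'/c_2,$$
and also $a'/w=\partial a'/\partial w-3\eps_4a'/t'$. Invert $a/w$ and
$a'/w$. The resulting algebra contains $w/t,w/b_i,w/c_i$, and hence
$\zeta$. Invert $\zeta$ as well. The monomials with exponents
$\bv_1,\bv_2$ are $a/w$ and $\zeta^{-3}a'/w$. So this localization of
$F_1^z$ contains $\Lambda[\Sigma_2][\zeta^{-1}]$ and still lies in
$U_2$. The same is true of its normalization. Thus $Y_2$ has an open
subset $\Spec F_2$ with
$$\Lambda[\Sigma_2][\zeta^{-1}]\subset F_2\subset U_2.$$

Let $z'$ be obtained from $z$ by replacing $t,w,b_1,b_2,c_1,c_2$ with
the monomials whose exponents form $\cB'$. These monomials lie in
$F_2$. By Lemma \ref{Lem:monoids}(1) and (\ref{eq:plus}),
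$$U_3=\Lambda[\Sigma_2][\zeta^{-1}]^{z'}\subset F_2^{z'}\subset
U_2^{z'}\subset U_3.$$
As $U_3$ is integrally closed, $\Spec U_3$ is open in $Y_3$ for either
choice of the third step.

Finally, $\Spec\Lambda[\Sigma_3]\cong V\times Z$ for the smooth
variety $V=\Spec\Lambda[L_0]$. The function $\zeta$ equals $1$ on
$V\times\{o\}$, since $w/t$ has exponent
$h_7\in S^{\cA}\setminus\{0\}$. By Lemma \ref{Lem:loop}, all $Y_i$
with $i\geqslant3$ are singular. A tower is constant after a smooth
member, so $Y,Y_1,Y_2$ are singular too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_main}]
Fix $K$ as in Proposition \ref{Prop:Y} and put $\ell=6K+9$. Consider
an interval $[r-1,s+1]$ of $\ell$ consecutive integers. Call it {\it
good} for $\lambda$ if $m_{r-1}=m_{s+1}=1$ and the numbers
(\ref{eq:dk}) are those of (\ref{eq:pattern}). This condition
prescribes each multiplicity in the interval to be a specific one of
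$0,1,2$. If $\lambda$ has a good interval, then
$\overline{\Orb}_\lambda$ is Nash unresolvable by Propositions
\ref{Prop:slice} and \ref{Prop:Y} and smooth base change.

We bound the number $p^*(N)$ of partitions of $N$ without good
intervals using independent multiplicities, as in \cite{Fr}. Put
$q=\exp(-\pi/\sqrt{6N})$ and $\Phi=\prod_{l\geqslant1}(1-q^l)^{-1}$.
Give each partition $\lambda$, of any size, the probability
$q^{|\lambda|}/\Phi$. Then the $m_l$ are independent, and $m_l=j$ with
probability $(1-q^l)q^{lj}$. For $\sqrt N\leqslant l\leqslant2\sqrt N$
and $j\leqslant2$ this probability is at least an absolute constant
$\theta>0$. This range of $l$ contains $\lfloor\sqrt N/\ell\rfloor$
disjoint intervals of $\ell$ integers. Therefore
$$p^*(N)\leqslant
q^{-N}\Phi\cdot(1-\theta^\ell)^{\lfloor\sqrt N/\ell\rfloor}.$$
Since $\log\Phi=\sum_{j\geqslant1}\frac1{j(q^{-j}-1)}\leqslant
\frac{\pi^2}{6\log(1/q)}$, we have
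$q^{-N}\Phi\leqslant\exp(\pi\sqrt{2N/3})$. By \cite{HR}, the number of
all partitions of $N$ is asymptotic to
$\exp(\pi\sqrt{2N/3})/(4\sqrt3N)$. The theorem follows.
\end{proof}

\section{Proof of Theorem \ref{Thm_one}}\label{SECTION_one}
We start with part (1). Let $\Orb=Ge$ and $\h=\g_e$. Since
$T_x\Orb=\g_x^\perp$, the Nash blow-up is the closure of
$\{(x,\g_x)\mid x\in\Orb\}$ in $\g\times\Gr_{\dim\h}(\g)$. Two devices
below come from earlier work. Testing the differential on weight
spaces at the $B^-$-fixed point is due to Luna \cite{Lu}, and passing
from a spherical subalgebra to its line of invariants is used in
\cite{Lo}.

Include $e$ in an $\mathfrak{sl}_2$-triple $(e,h,f)$. The stabilizer
of the line $\C e$ in $\g$ is $\n=\h\oplus\C h$. Consider the
character $\delta=\tr\ad_{\n}$ of $\n$. It vanishes on $\h$, because
$\h$ preserves a symplectic form on $\g/\h$. Also $\delta(h)>0$, since
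the eigenvalues of $h$ on $\h$ are nonnegative and $[h,e]=2e$. So
$\h=\ker\delta$. As $\h$ is spherical, $\g^{\h}=\C e$. Hence
$N_G(\n)$ preserves $\h$ and $\C e$, and $\n$ equals its normalizer.
Thus Proposition \ref{Prop:Dem} applies to $X=\overline{G\n}$.

\begin{Lem}
The character $\delta_y=\tr\ad_{\n_y}$ is nonzero for all $y\in X$.
The map $\psi:y\mapsto\h_y=\ker\delta_y$ is a closed embedding of $X$
into $\Gr_{\dim\h}(\g)$.
\end{Lem}
\begin{proof}
Every nonempty closed $G$-stable subset of $X$ contains $y_0$. So for
the first claim it suffices to consider $y_0$. Let $\mathcal L$ be the
line bundle with fibers $\det\n_y$, and $\omega$ the weight of its
fiber at $y_0$. Then $\delta_{y_0}$ is the restriction of the
character $\omega$ of $\g_{y_0}$. Suppose that $\delta_{y_0}=0$. By
(c), some multiple $l\omega$, $l>0$, is the weight of a
$B$-semiinvariant rational function. A section trivializing
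$\mathcal L$ on the neighborhood from (b) is $B$-semiinvariant of
weight $\omega$. So $\mathcal L^{\otimes l}$ has a nonzero
$B$-invariant rational section. On the open orbit it corresponds to a
rational function on $G$ that is $B$-invariant on the left and
$\n$-semiinvariant of weight $\pm l\delta$ on the right. This function
is nonconstant and is annihilated by $\h$, which contradicts the
sphericity of $\h$.

So $\psi$ is a $G$-equivariant morphism. We have
$[\g_{y_0},\g_{y_0}]\subset\h_{y_0}\subset\n_{y_0}\subset\g_{y_0}$. In
particular, the normalizer of $\h_{y_0}$ is $\g_{y_0}$, and $T$ acts
trivially on $\g_{y_0}/\h_{y_0}$.

Suppose that $d\psi$ annihilates a nonzero weight vector
$v\in T_{y_0}X$. View $v$ as a linear map
$\n_{y_0}\rightarrow\g/\n_{y_0}$. It vanishes on $\h_{y_0}$. Take
$x\in\n_{y_0}\setminus\h_{y_0}$ and a representative $\xi\in\g$ of
$v(x)$. Then $v(x)$ is a nonzero vector whose weight is nonzero by
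(a). Differentiating the relation $[\n_y,\h_y]\subset\h_y$ along $v$,
we get $[\xi,\h_{y_0}]\subset\h_{y_0}$. Hence
$v(x)\in\g_{y_0}/\n_{y_0}$, where all weights are zero. This
contradiction shows that $\psi$ is unramified at $y_0$, and therefore
everywhere.

Consequently, the pairs of distinct points with the same image form a
closed $G$-stable subset of $X\times X$. It has no $B^-$-fixed point,
so it is empty.
\end{proof}

The algebra $\h_{y_0}$ contains the Lie algebra of the unipotent
radical of $B^-$, so $\dim\g^{\h_{y_0}}\leqslant1$. By semicontinuity,
$\dim\g^{\h_y}=1$ for all $y\in X$. Thus the pairs $(x,\h_y)$ with
$x\in\g^{\h_y}$ form a line bundle over $\psi(X)\cong X$. Its total
space is closed and irreducible, has dimension $\dim\Orb$, and
contains all $(x,\g_x)$, $x\in\Orb$. So it is the Nash blow-up. This
proves part (1).

We pass to part (2). Here $\lambda$ has a part greater than $2$. Among
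the pairs $1\leqslant r<s$ with $m_{r-1},m_{s+1}>0$ choose one with
minimal $s-r$. Any part strictly between $r-1$ and $s+1$ is then at
distance at most $2$ from both. So, up to reversing the order of the
$d_i$, which does not change $Y(d,k)$ here, the numbers (\ref{eq:dk})
fall into one of the three cases below. By Proposition
\ref{Prop:slice}, it suffices in each case to find a Nash chart of
$R(d,k)$ with singular normalization. Write $t=t_1$.

{\it Case 1: $n=1$, $d=(1,1)$.} The slice is the surface
$e_1f_1=-t^q$, where $q=k_1+2\geqslant3$. Its Nash chart for the
coordinates $t,e_1$ is $\C[t,e_1,t^{q-1}/e_1,t^q/e_1^2]$. The
exponents span the cone with edges through $(0,1)$ and $(q,-2)$. The
primitive vectors on these edges generate a sublattice of index $q$
for odd $q$ and $q/2$ for even $q$. So the normalization is singular.

{\it Case 2: $n=1$, $k_1=1$, $d_1\geqslant2$.} The chart of Lemma
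\ref{Lem:chart} is the polynomial algebra in $\Theta$ over the algebra
generated by the entries of the rank one matrix
$$\begin{pmatrix}e_1/p_0&e_1/p_1&f_1/t\\
t/p_0&t/p_1&f_1/e_1\end{pmatrix}\quad\text{or}\quad
\begin{pmatrix}e_1/p_1&p_1&f_1/t\\
t/p_1&f_1/t&f_1/e_1\end{pmatrix},$$
according as $d_0\geqslant2$ or $d_0=1$. Indeed, the generators
$t,p_i$ are products of these entries. The algebras generated by the
entries have dimensions $4$ and $3$. They define the cones over the
Segre variety $\mathbb P^1\times\mathbb P^2$ and over the cubic scroll
in $\mathbb P^4$. Both cones are normal and singular.

{\it Case 3: $n=2$, $k=(1,1)$, $d_0=d_2=1$.} Take as coordinates $t$,
$g=g_{02}$ and the entries of the vectors $u=P_1x_0y_1$,
$v=P_2y_2x_1$. Up to sign, the other generators of $R(d,k)$ are
$t_2=t+\langle v,u\rangle/g$, $t^2t_2^2/g$ and the entries of
$$v\otimes u/g,\qquad vt^2/g,\qquad ut_2^2/g.$$
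Let $F$ be the algebra generated by $t,g,t^2/g$ and the entries of
$u/g,v/g$. Differentiating $v\otimes u/g$ and $vt^2/g$, we see that
the Nash chart contains $F$. On the other hand, $t_2^2/g\in F$, all
generators of $R(d,k)$ lie in $\C t+gF$, and $g\,\partial F\subset F$
for every partial derivative $\partial$. So the chart equals $F$. Its
spectrum is the product of an affine space and a two-dimensional
quadratic cone, which is normal and singular. This completes the
proof.

\begin{thebibliography}{CDLL3}
\bibitem[Br]{Br} M. Brion. {\it Vers une g\'en\'eralisation des
espaces sym\'etriques}. J. Algebra, 134(1990), 115--143.
\bibitem[CDLL1]{CDLL1} F. Castillo, D. Duarte, M. Leyton-\'Alvarez,
A. Liendo. {\it Nash blowup fails to resolve singularities in
dimensions four and higher}. Ann. of Math. (2026), arXiv:2409.19767.
\bibitem[CDLL2]{CDLL2} F. Castillo, D. Duarte, M. Leyton-\'Alvarez,
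A. Liendo. {\it Non-normalized Nash blowup fails to resolve
singularities in dimension three}. Preprint (2025), arXiv:2511.01772.
\bibitem[CDLL3]{CDLL3} F. Castillo, D. Duarte, M. Leyton-\'Alvarez,
A. Liendo. {\it On a computational approach to the Nash blowup
problem}. Preprint (2025), arXiv:2511.17862.
\bibitem[EG]{EG} W. Ebeling, S.M. Gusein-Zade. {\it On indices of
1-forms on determinantal singularities}. Proc. Steklov Inst. Math.,
267(2009), 113--124.
\bibitem[Fr]{Fr} B. Fristedt. {\it The structure of random partitions
of large integers}. Trans. Amer. Math. Soc., 337(1993), 703--735.
\bibitem[GS]{GS} G. Gonzalez-Sprinberg. {\it \'Eventails en dimension
2 et transform\'e de Nash}. Publ. de l'E.N.S., Paris, 1977.
\bibitem[GT]{GT} P.D. Gonz\'alez P\'erez, B. Teissier. {\it Toric
geometry and the Semple--Nash modification}. RACSAM, 108(2014), 1--48.
\bibitem[HR]{HR} G.H. Hardy, S. Ramanujan. {\it Asymptotic formulae in
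combinatory analysis}. Proc. London Math. Soc., 17(1918), 75--115.
\bibitem[Kn]{Kn} F. Knop. {\it Automorphisms, root systems, and
compactifications of homogeneous varieties}. J. Amer. Math. Soc.,
9(1996), 153--174.
\bibitem[KP]{KP} H. Kraft, C. Procesi. {\it Closures of conjugacy
classes of matrices are normal}. Invent. Math., 53(1979), 227--247.
\bibitem[Lo]{Lo} I.V. Losev. {\it Demazure embeddings are smooth}.
Int. Math. Res. Not., 2009, no. 14, 2588--2596.
\bibitem[Lu]{Lu} D. Luna. {\it Sur les plongements de Demazure}. J.
Algebra, 258(2002), 205--215.
\bibitem[Lus]{Lus} G. Lusztig. {\it Green polynomials and
singularities of unipotent classes}. Adv. Math., 42(1981), 169--178.
\bibitem[Ma]{Ma} A. Maffei. {\it Quiver varieties of type A}. Comment.
Math. Helv., 80(2005), 1--27.
\bibitem[No]{No} A. Nobile. {\it Some properties of the Nash
blowing-up}. Pacific J. Math., 60(1975), 297--305.
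\bibitem[Pa]{Pa} D.I. Panyushev. {\it Complexity and nilpotent
orbits}. Manuscripta Math., 83(1994), 223--237.
\bibitem[RSW]{RSW} E. Richmond, W. Slofstra, A. Woo. {\it The Nash
blow-up of a cominuscule Schubert variety}. J. Algebra, 559(2020),
arXiv:1808.05918.
\bibitem[Se]{Se} J.G. Semple. {\it Some investigations in the geometry
of curve and surface elements}. Proc. London Math. Soc., 4(1954),
24--49.
\bibitem[Sl]{Sl} P. Slodowy. {\it Simple singularities and simple
algebraic groups}. Lect. Notes in Math., v. 815. Springer, 1980.
\bibitem[Sp]{Sp} M. Spivakovsky. {\it Sandwiched singularities and
desingularization of surfaces by normalized Nash transformations}.
Ann. of Math., 131(1990), 411--491.
\bibitem[Ti]{Ti} D.A. Timashev. {\it Homogeneous spaces and
equivariant embeddings}. Encyclopaedia Math. Sci., v. 138. Springer,
2011.
\end{thebibliography}
\end{document}
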